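\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{\Large Quadratic special birational transformations from projective spaces to prime Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all quadro-quadric special birational transformations from a projective space onto a prime Fano manifold $Z$. The base locus is a Severi variety, a nonsingular hyperplane section of one, or a rational normal scroll. More generally, for every $b\geq2$ the image of a special birational transformation of type $(2,b)$ is a projective space, a quadric or a Grassmannian of lines, and the last alternative is described completely.
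\end{abstract}

\section{\normalsize Introduction}

All varieties are complex. Let $Z\subseteq\PP^N$ be a nondegenerate \textit{prime Fano manifold}, that is, a smooth variety covered by lines whose Picard group is generated by $\OO_Z(1)$. A birational map $\phi:\PP^r\dashrightarrow Z$ is \textit{special} if its base locus scheme $X$ is smooth and connected. It has \textit{type} $(a,b)$ if $\phi$ and $\phi^{-1}$ are given by subsystems of $|\OO_{\PP^r}(a)|$ and $|\OO_Z(b)|$ without fixed components. Transformations of type $(2,2)$ are called \textit{quadro-quadric}. We write $n=\dim X$, and $Y$ for the base locus of $\phi^{-1}$.

Type $(2,1)$ was classified by Fu and Hwang \cite{FH18}. Type $(2,2)$ has been classified under additional hypotheses on $Z$. Ein and Shepherd-Barron \cite{ES89} treated projective spaces, Staglian\`o \cite{Sta12} quadrics, and Alzati and Sierra \cite{AS15} LQEL-manifolds. Li \cite{Li15} treated hypersurfaces, and complete intersections provided that $Y$ is smooth. Our first result needs no hypothesis on $Z$ or $Y$.

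\begin{thm}\label{thm22}
Let $\phi:\PP^r\dashrightarrow Z$ be a quadro-quadric special birational transformation. Then exactly one of the following holds, and each case occurs:

$(a)$ $Z=\PP^r$ and $X$ is a Severi variety;

$(b)$ $Z$ is a quadric hypersurface, $Y$ is a Severi variety, and $X$ is a nonsingular hyperplane section of a Severi variety;

$(c)$ $Z\cong\mathbb{G}(1,n+2)$ and $X\subseteq\PP^{2n+2}$ is a rational normal scroll of degree $n+3$, with $n\geq2$.
\end{thm}

Case $(c)$ is the classical example of Semple \cite{Sem31}. We deduce Theorem \ref{thm22} from a statement in which the degree of the inverse is arbitrary.

\begin{thm}\label{thm2b}
Let $\phi:\PP^r\dashrightarrow Z$ be a special birational transformation of type $(2,b)$ with $b\geq2$. If $Z$ is neither $\PP^r$ nor a quadric hypersurface, then $b=2$ and $\phi$ is as in Theorem \ref{thm22}$(c)$.
\end{thm}

Both excluded targets occur with $b\geq3$. The quadrics through an elliptic quintic give a Cremona transformation of $\PP^4$ of type $(2,3)$. Those through a threefold linear section of the spinor tenfold give a transformation of type $(2,4)$ onto a smooth quadric \cite{Sta12}. We do not classify the transformations with $b\geq3$ onto these two targets.

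For complete intersections, even birationality and the smoothness of $X$ are unnecessary.

\begin{thm}\label{thmci}
Let $Z\subsetneq\PP^N$ be a nondegenerate smooth complete intersection of positive dimension. If $Z$ is dominated by a rational map from a projective space defined by quadrics, then $Z$ is a quadric hypersurface.
\end{thm}

The proofs rest on the fact that the singular locus of a quadric is linear. If $Z$ has codimension at least two, this produces hyperplanes tangent to $Z$ along large linear spaces or quadrics. The normal bundle of such a contact locus is semistable, and $X$ forces it to violate Bogomolov's inequality unless $b=2$ and $X$ has secant defect zero. In that case we show that the lines of $Z$ through a general point form a Segre variety.

The self-duality of the normal bundle of a contact locus is an idea of Ein \cite{Ein86}. The use of the lines through a general point of $Z$, and of trisecant planes of $X$, comes from \cite{AS15}. The $\PP^1$-bundle of Section \ref{secscroll} is analogous to the one found by Iliev and Manivel \cite{IM05} for projected Severi varieties.

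Section \ref{secprel} fixes notation and lists the results we quote. Theorem \ref{thmci} is proved in Section \ref{secci}. Contact loci are studied in Section \ref{seccontact}, and Section \ref{secscroll} completes the proofs of Theorems \ref{thm22} and \ref{thm2b}.

\section{\normalsize Preliminaries}\label{secprel}

We write $\PP^r=\PP V$ and $\PP^N=\PP U$, and use the same letter for a nonzero vector and the point it defines. For a projective variety $S$, we denote its affine cone by $\hat S$ and the tangent space of $\hat S$ at $x$ by $\hat T_xS$. A map $\phi$ defined by quadrics has the form $v\mapsto B(v,v)$ with $B:V\times V\to U$ symmetric and bilinear.

\subsection{\normalsize Special birational transformations}

Let $\phi$ be special of type $(2,b)$ with $b\geq2$. Let $\sigma:W\to\PP^r$ be the blow-up of $X$, with exceptional divisor $E$, and let $\tau:W\to Z$ be the induced morphism. Thus $W\subseteq\PP^r\times Z$ is the graph of $\phi$. Denote the hyperplane classes of $\PP^r$ and $Z$, and their pull-backs, by $H$ and $H_Z$. Let $i$ be the index of $Z$, and put
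\[
\delta=2n+1-\dim\Sec(X),\qquad t=(b-1)(\delta+1).
\]

\begin{prop}[{\cite[Prop.~1--3]{AS16}, \cite[\S2]{AS15}, extending \cite{ES89}}]\label{basic}
\

$(i)$ $E_Z=\tau^{-1}(Y)$ is a prime divisor, and $\tau$ is an isomorphism outside it. Moreover $H_Z\sim2H-E$ and $H\sim bH_Z-E_Z$.

$(ii)$ $\sigma(E_Z)=\Sec(X)$ is a hypersurface of degree $2b-1$. We have $r=2n+2-\delta$, and $Y$ has codimension $\delta+2$ in $Z$.

$(iii)$ $K_W=\tau^*K_Z+(\delta+1)E_Z$ and $i=n+2+t$.
\end{prop}

In particular $X$ is nondegenerate. Put $D=\tau(E)$ and $Z^\circ=Z\setminus(D\cup Y)$, so that $\phi$ maps $\PP^r\setminus\Sec(X)$ isomorphically onto $Z^\circ$. For $x\in X$, the kernel of $B(x,\cdot)$ is $\hat T_xX$. Hence
\[
A_x:=B(x,V)
\]
has dimension $r-n$, and $\PP A_x=\tau(\sigma^{-1}(x))$ is contained in $Z$.

\begin{prop}[{\cite[\S2]{AS15}}]\label{vmrt}
Let $p\in\PP^r$ be general and $z=\phi(p)$. The variety $\cL\subseteq\PP(T_zZ)\cong\PP(V/\mathbb{C}p)$ of lines of $Z$ through $z$ is smooth and irreducible of dimension $i-2$. The projection from $p$ embeds $X$ into $\cL$.
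\end{prop}

\begin{prop}\label{known}
$(i)$ \textup{(\cite[Thm.~2.6]{ES89})} A special Cremona transformation has type $(2,2)$ if and only if its base locus is a Severi variety.

$(ii)$ \textup{(\cite[Thm.~6.1]{Sta12})} If $b=2$ and $Z$ is a quadric hypersurface, then $Y$ is a Severi variety and $X$ is a nonsingular hyperplane section of a Severi variety. Restricting a map in $(i)$ to a general hyperplane gives such a transformation.

$(iii)$ \textup{(\cite{Sem31}, see \cite[\S3]{AS15})} The quadrics containing a smooth rational normal scroll of degree $n+3$ in $\PP^{2n+2}$ define a special birational transformation of type $(2,2)$ onto $\mathbb{G}(1,n+2)$.
\end{prop}

\subsection{\normalsize Contact loci}

Let $0\neq g\in U^*$. Its \textit{contact locus} is $C_g=\{z\in Z\mid g(\hat T_zZ)=0\}$. For $0\neq z\in\hat C_g$, let $h_z$ be twice the Hessian of $g|_{\hat Z}$ at $z$. This is a symmetric form on $\hat T_zZ$. Its radical is the Zariski tangent space of the critical scheme of $g|_{\hat Z}$, and
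\begin{equation}\label{homog}
h_{cz}=c^{-1}h_z\qquad(c\in\mathbb{C}^*).
\end{equation}
Thus the $h_z$ define forms with values in $\OO(-1)$ on $\hat TZ|_{C_g}$, and with values in $\OO(1)$ on $T_Z|_{C_g}$.

Put $G=g\circ B$, let $K\subseteq V$ be its radical, and let $\Lambda=\PP K$ be the singular locus of the quadric $G$. If $0\neq z=B(v,v)\in\hat C_g$, the chain rule gives
\begin{equation}\label{chain}
v\in K,\qquad h_z\bigl(B(v,w),B(v,w')\bigr)=G(w,w')\quad\text{for all }w,w'\in V.
\end{equation}
Conversely, if $v\in K$ and $\phi$ is \'etale at $v$, then $\phi(v)\in C_g$.

\subsection{\normalsize Vector bundles}

We use three standard theorems.

$(i)$ Bogomolov's inequality \cite[Thm.~7.3.1]{HL10}: a slope semistable bundle of rank $\rho$ on a polarized manifold $(S,H)$ of dimension $s\geq2$ satisfies $(2\rho c_2-(\rho-1)c_1^2)\cdot H^{s-2}\geq0$.

$(ii)$ A projective manifold with ample tangent bundle is a projective space \cite{Mor79}.

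$(iii)$ A bundle on a projective space which is trivial on all lines is trivial \cite[Thm.~I.3.2.1]{OSS80}.

\section{\normalsize Quadratic maps to smooth complete intersections}\label{secci}

\begin{proof}[Proof of Theorem \ref{thmci}]
Let $r=\dim Z$. After restricting to a general linear subspace, we have a generically finite map $\phi:\PP^r\dashrightarrow Z$ defined by quadrics. The bundle $N_{Z/\PP^N}(-1)$ is a sum of ample line bundles, so it has no trivial quotient on any curve. Hence all contact loci $C_g$ are finite.

Choose $p$ where $\phi$ is \'etale. The forms $g$ with $\phi(p)\in C_g$ make up a vector space of dimension $N-r$. For each nonzero one, $\Lambda=\{p\}$, because otherwise $C_g$ would contain a curve. So we have a vector space of quadratic forms on $V/\mathbb{C}p$ whose nonzero members are all nondegenerate. Every pencil of quadrics has a singular member, hence $N-r=1$. Let $d\geq2$ be the degree of $Z$.

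Consider the polynomial $g\mapsto\det(g\circ B)$ of degree $r+1$ on $U^*$. If $g$ is tangent at $\phi(p)$, then $G$ has corank one. The derivative of the polynomial at $g$ in a direction $g'$ is therefore a nonzero multiple of $g'(B(p,p))$, so the polynomial is not identically zero. It vanishes on the dual hypersurface $Z^*$, which has degree $d(d-1)^r$. Thus $d(d-1)^r\leq r+1$, which forces $d=2$.
\end{proof}

\section{\normalsize Contact loci of quadratic special birational transformations}\label{seccontact}

\emph{In this section $\phi$ is special of type $(2,b)$ with $b\geq2$, and $N-r\geq2$.} Put
\[
k=2i-r=2t+\delta+2\geq4.
\]

\subsection{\normalsize The conormal variety}

Let $P=\{(z,g)\in Z\times\PP U^*\mid z\in C_g\}$. It is a $\PP^{N-r-1}$-bundle over $Z$, of dimension $N-1$. Let $\beta:P\to\PP U^*$ be the second projection and $H^*=\beta^*\OO(1)$. Then $\Pic(P)=\mathbb{Z}H_Z\oplus\mathbb{Z}H^*$. The kernel of $d\beta$ at $(z,g)$ is the radical of $h_z$ on $T_zZ$. The Hessians take values in $H_Z+H^*$, so their discriminant $\Delta$ is a section of
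\begin{equation}\label{disc}
r(H_Z+H^*)-2iH_Z=rH^*-kH_Z.
\end{equation}

\begin{lem}\label{divisor}
Assume $\Delta\not\equiv0$. Then the divisor of $\Delta$ is $\mu\cD$, where $\mu$ divides $k$ and $\cD$ is a prime divisor that dominates $Z$ and is contracted by $\beta$.
\end{lem}

\begin{proof}
Let $\cD$ be a component of this divisor, and suppose that it is not contracted. Take a general point $(z,g)\in\cD$ and $0\neq\xi\in\ker d\beta$. Then $z\notin Y$, and $\xi$ is not tangent to $\cD$. Identify $Z$ near $z$ with $W$ near $w=\tau^{-1}(z)$, and put $\eta=d\sigma(\xi)$. If $z\notin D$, then $\eta\neq0$. If $z\in D$, then $\cD=P|_D$ and $\xi$ is transversal to $E$. In this case $\eta$ is a nonzero normal vector to $X$ representing $w$.

By (\ref{chain}) and continuity, $(\sigma,\beta)$ maps $P|_{Z\setminus Y}$ into the incidence variety $\{(v,g)\mid v\in\operatorname{rad}(g\circ B)\}$. Since $d\beta(\xi)=0$, the line through $\sigma(w)$ with direction $\eta$ lies in $\Lambda$. Its strict transform passes through $w\notin E_Z$, so the line is not contained in $\Sec(X)$. Its image is therefore a curve in $C_g$ through $z$. This gives a curve through $(z,g)$ contracted by $\beta$. That curve lies in the zero locus of $\Delta$, hence in $\cD$, a contradiction.

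The generically finite map $\beta$ contracts at most one prime divisor. Indeed, two such divisors would satisfy a nontrivial relation $a_1\cD_1+a_2\cD_2\sim aH^*$, and intersecting with $(H^*)^{N-2}$ gives $a=0$. A nonconstant rational function would then have neither zeros nor poles on the normal variety given by the Stein factorization of $\beta$, which is impossible. So the divisor of $\Delta$ is $\mu\cD$. By (\ref{disc}), $\mu$ divides $k$ and $\cD$ meets every fibre of $P\to Z$.
\end{proof}

\subsection{\normalsize General contact loci}

If $\Delta\equiv0$, put $\cD=P$. Otherwise let $\cD$ be as in Lemma \ref{divisor}. Let $\Sigma=\beta(\cD)$, and fix a general point $(z_1,g)\in\cD$, so that $z_1\in Z^\circ$. With $G$, $K$ and $\Lambda$ attached to $g$, put
\[
s=\dim\Lambda\geq1,\qquad\rho=r-s=\dim V/K\geq1,\qquad Z_0=\overline{\phi(\Lambda\setminus\Sec(X))}.
\]
Then $Z_0$ is the closure of $C_g\cap Z^\circ$, and $Z_0\times\{g\}$ is the component through $(z_1,g)$ of the fibre of $\cD\to\Sigma$. So $\dim\Sigma$ equals $N-1-s$ if $\cD=P$, and $N-2-s$ otherwise.

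Differentiating the equation $g(z)=0$ along $P$ shows that $z$ annihilates the image of $d\beta$ at $(z,g)$. The differential of $\cD\to\Sigma$ is surjective at a general point of $Z_0\times\{g\}$. Hence $Z_0$ lies in the annihilator of $\hat T_g\Sigma$. It follows that $Z_0$ is linear if $\cD=P$, and in all cases $Z_0$ is a hypersurface of some degree $d\geq1$ in a $\PP^{s+1}$.

\begin{lem}\label{codim}
We have $\dim(Y\cap Z_0)\leq s-2$ and $\dim(X\cap\Lambda)\leq s-2$.
\end{lem}

\begin{proof}
Let $Y^\circ\subseteq Y$ be a dense open subset, independent of $g$, over which the fibres of $E_Z\setminus E\to Y$ are nonempty. These fibres have positive dimension. By (\ref{chain}), the fibres over $Y^\circ\cap C_g$ lie in $\Lambda\cap\Sec(X)$, which has dimension $s-1$. Thus $\dim(Y^\circ\cap C_g)\leq s-2$. On the other hand, $P|_{Y\setminus Y^\circ}$ has dimension at most $N-4$, while $\dim\Sigma\geq N-2-s$. So its fibre over the general point $g\in\Sigma$ also has dimension at most $s-2$. This proves the first inequality.

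Suppose that $X$ contains a hypersurface of $\Lambda$. Then $\phi|_\Lambda$ is given by linear forms, so it is a linear isomorphism onto $Z_0$. A general line in $Z_0$ misses $Y$, and $\phi^{-1}$ maps it isomorphically onto a line. This forces $b=1$, a contradiction.
\end{proof}

A general line $L\subseteq\Lambda$ therefore misses $X$, and $\phi$ maps it isomorphically onto a conic $\gamma\subseteq Z_0$. On the smooth locus of $Z_0$, put
\[
\cN=\hat TZ/\hat TZ_0=N_{Z_0/Z}(-1).
\]

\begin{prop}\label{shape}
$Z_0$ is either a linear space with $s=k-2$ or a smooth quadric with $s=k$. The bundle $\cN$ is slope semistable, and the Hessians induce an everywhere nondegenerate form $S^2\cN\to\OO(-1)$.
\end{prop}

\begin{proof}
Let $v\in\Lambda\setminus X$ and $z=B(v,v)$. By (\ref{chain}), $h_z$ has rank at least $\rho$, so its radical has dimension at most $s+1$. The radical contains the Zariski tangent space of $\hat Z_0$. Hence $Z_0$ is smooth at $z$, the radical equals $\hat T_zZ_0$, and $B(v,\cdot)$ induces an isometry $V/K\cong\cN_z$. In particular
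\begin{equation}\label{balanced}
\cN|_\gamma\cong\OO_{\PP^1}(-1)^{\oplus\rho}.
\end{equation}
Adjunction in $Z$ gives $-K_{Z_0}\cdot\gamma=2i-\rho=k+s$. Adjunction in $\PP^{s+1}$ gives $-K_{Z_0}\cdot\gamma=2(s+2-d)$. So
\[
s=k-4+2d.
\]

Suppose $d\geq2$, so that $\Delta\not\equiv0$. The form $h_{z_1}$ has corank $s$ on $T_{z_1}Z$, whence $s\leq\mu\leq k$. Therefore $d=2$ and $s=\mu=k$. The map $\cD\to Z$ is smooth at $(z_1,g)$. So there is a form $g'$ tangent at $z_1$ such that the line $(z_1,g+\epsilon g')$ is transversal to $\cD$. Let $h'_{z_1}$ be the corresponding Hessian. On $T_{z_1}Z$, the determinant of $h_{z_1}+\epsilon h'_{z_1}$ vanishes to order exactly $s$ at $\epsilon=0$. Hence $h'_{z_1}$ is nondegenerate on the radical $T_{z_1}Z_0$ of $h_{z_1}$. This restriction is a multiple of the second fundamental form of $Z_0$. So the quadric $Z_0$ is not a cone, that is, it is smooth.

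In both cases $Z_0$ is homogeneous and $\Pic(Z_0)=\mathbb{Z}$. The Hessians descend to $\cN$, and their discriminant has no zero on $\gamma$. It therefore has no zero on $Z_0$.

Finally, let $\mathcal{F}\subseteq\cN$ be a saturated subsheaf. It is a subbundle outside a set of codimension at least two. A general translate of $\gamma$ under $\operatorname{Aut}(Z_0)$ avoids this set and still satisfies (\ref{balanced}). Restricting to that translate shows that the slope of $\mathcal{F}$ is at most the slope of $\cN$.
\end{proof}

\subsection{\normalsize The normal bundle of a contact locus}

The space $\Lambda$ meets $X$. Otherwise $\phi|_\Lambda$ would be finite and birational, hence an isomorphism onto $Z_0$ pulling $\OO(1)$ back to $\OO(2)$. This is impossible because $Z_0$ contains lines.

Fix $x\in X\cap\Lambda$ and $p\in\Lambda\setminus\Sec(X)$, and put
\[
z_\epsilon=2B(x,p)+\epsilon B(p,p),\qquad\Theta=\PP A_x\cap Z_0.
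\]
As $p\notin\hat T_xX$, we have $z_0\neq0$. As $B(x+\epsilon p,x+\epsilon p)=\epsilon z_\epsilon$, we have $z_0\in\Theta$. The linear space $A_x$ lies in $\hat Z$, and $g$ vanishes on it because $x\in K$. So for every $z\in\Theta$, the space $A_x$ is contained in $\hat T_zZ$ and is isotropic for $h_z$.

\begin{lem}\label{lagr}
The rank $\rho=2j$ is even, and the image of $A_x$ in $\cN_{z_0}$ has dimension $j$.
\end{lem}

\begin{proof}
For small $\epsilon$, let $\Phi_\epsilon:V/K\to\cN_{z_\epsilon}$ be induced by $B(x+\epsilon p,\cdot)$. This is well defined for $\epsilon\neq0$, hence by continuity for $\epsilon=0$. By (\ref{homog}) and (\ref{chain}),
\[
h_{z_\epsilon}(\Phi_\epsilon w,\Phi_\epsilon w')=\epsilon\,G(w,w').
\]
Since $h_{z_0}$ is nondegenerate on $\cN_{z_0}$, the function $(\det\Phi_\epsilon)^2$ vanishes to order $\rho$ at $\epsilon=0$. So $\rho=2j$ and $\Phi_0$ has corank at most $j$. The image of $\Phi_0$ is that of $A_x$. Being isotropic, it has dimension at most $j$.
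\end{proof}

\begin{prop}\label{tone}
We have $b=2$ and $\delta=0$.
\end{prop}

\begin{proof}
Assume instead that $t\geq2$. Let $U_0$ be the linear span of $\hat Z_0$. By Lemma \ref{lagr},
\[
\dim\PP(A_x\cap U_0)\geq\dim(A_x\cap\hat T_{z_0}Z_0)-1=r-n-j-1=\frac{s-\delta}{2}.
\]
The last number is $t$ if $Z_0$ is linear and $t+1$ if $Z_0$ is a quadric. So a component $\Theta_0$ of $\Theta$ through $z_0$ has dimension at least $t\geq2$.

The bundle $\cN$ is a subbundle of $\mathcal{M}=(U\otimes\OO)/\hat TZ_0$. So is $\mathcal{M}_0=(U_0\otimes\OO)/\hat TZ_0$, which is zero in the linear case and $\OO(1)$ in the quadric case. Choose a complement $A'$ to $A_x\cap U_0$ in $A_x$. Define a subbundle of $\mathcal{M}|_{\Theta_0}$ by
\[
\mathcal{A}=\begin{cases}A'\otimes\OO&\text{if }A_x\cap U_0\subseteq\hat T_{z_0}Z_0,\\ \mathcal{M}_0\oplus(A'\otimes\OO)&\text{otherwise.}\end{cases}
\]
Its fibre at $z_0$ is the image of $A_x$, so it has rank $j$. Its fibres near $z_0$ lie in the image of $A_x$. Since $\Theta_0$ is irreducible, $\mathcal{A}$ is an isotropic subbundle of $\cN|_{\Theta_0}$. We obtain an exact sequence
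\[
0\to\mathcal{A}\to\cN|_{\Theta_0}\to\mathcal{A}^*(-1)\to0.
\]
Thus $\cN|_{\Theta_0}$ is filtered by line bundles $\OO(a_1),\ldots,\OO(a_\rho)$, half of them with $a_\alpha\geq0$ and half with $a_\alpha<0$. On $\Theta_0$ we get
\[
2\rho\,c_2(\cN)-(\rho-1)c_1(\cN)^2=-\sum_{\alpha<\alpha'}(a_\alpha-a_{\alpha'})^2H_Z^2,
\]
which is a negative multiple of $H_Z^2$.

Now $Z_0$ is a projective space or a quadric of dimension $k\geq6$, so $H^4(Z_0,\mathbb{Q})=\mathbb{Q}H_Z^2$. As $\dim\Theta_0\geq2$, the same identity holds on $Z_0$. This contradicts Bogomolov's inequality, since $\cN$ is semistable. Hence $t=1$.
\end{proof}

\section{\normalsize Quadro-quadric transformations with secant defect zero}\label{secscroll}

\emph{Until the last subsection we assume that $b=2$ and $\delta=0$.} Then $r=2n+2$, $i=n+3$ and $E_Z\sim3H-2E$. Let $F$ be the symmetric trilinear form of the cubic $\Sec(X)$. This cubic is singular along $X$, so
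\begin{equation}\label{sing}
F(x,x,\cdot)=0,\qquad F(x,v,\cdot)=0\qquad(x\in X,\ v\in\hat T_xX).
\end{equation}
By Proposition \ref{basic}$(iii)$, the Jacobian divisor of $\tau$ is $E_Z$. Hence $d\tau$ has corank one at every smooth point of $E_Z$.

\begin{lem}\label{terr}
If $x_1,x_2\in X$ and $F(x_1,x_2,\cdot)\neq0$, then $\hat T_{x_1}X\oplus\hat T_{x_2}X=\ker F(x_1,x_2,\cdot)$.
\end{lem}

\begin{proof}
The point $u=x_1+x_2$ is a smooth point of $\Sec(X)$. So $u\notin X$, and $\ker B(u,\cdot)$ has dimension at most one. This kernel contains $\hat T_{x_1}X\cap\hat T_{x_2}X$. It also contains $x_1-x_2$, which is not in $\hat T_{x_1}X$ by (\ref{sing}). Hence the two tangent spaces are disjoint. Both lie in the hyperplane $\ker F(x_1,x_2,\cdot)$, which has dimension $2n+2$.
\end{proof}

\subsection{\normalsize The variety of lines is a $\PP^1$-bundle}

Let $p$, $z$ and $\cL$ be as in Proposition \ref{vmrt}. Let $\pi$ be the projection from $p$. Then $X'=\pi(X)\cong X$ is a smooth divisor in the $(n+1)$-fold $\cL$.

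Lift $\phi^{-1}$ to a map $\psi:\hat Z\setminus\{0\}\to V$, homogeneous of degree two, with $\psi(z)=p$. Let $\bar\psi$ be its class modulo $p$. Choose a complement $T$ to $\mathbb{C}z$ in $\hat T_zZ$, and identify $T$ with $V/\mathbb{C}p$ by $d\bar\psi_z$. A point $a\in\cL\subseteq\PP T$ corresponds to the line $\ell_a=\langle z,a\rangle\subseteq Z$, on which
\begin{equation}\label{online}
\bar\psi(cz+a)=ca+\bar\psi(a).
\end{equation}
Define a section $\xi$ of $\wedge^2T\otimes\OO_\cL(3)$ by $\xi(a)=a\wedge\bar\psi(a)$.

\begin{lem}\label{zeros}
The zero scheme of $\xi$ is $X'$.
\end{lem}

\begin{proof}
By (\ref{online}), $\xi(a)=0$ exactly when $\phi^{-1}(\ell_a)$ is a line through $p$. A line through $p$ is mapped onto a line exactly when it meets $X$. So the zero set of $\xi$ is $X'$, and it remains to show that $d\xi\neq0$ at each $a=\pi(x)$ with $x\in X$.

Let $\ell=\ell_a$, and let $\tilde\ell\subseteq W$ be the strict transform of $\langle p,x\rangle$. Then $\tilde\ell\cdot E_Z=3-2=1$, so $\tilde\ell$ meets $E_Z$ at a single point $w$, where $E_Z$ is smooth. Write $y=\tau(w)=c_0z+a$.

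Near $w$, the map $\tau$ has rank $r-1$ along $E_Z$. Its restriction to $E_Z$ has constant rank $r-2=\dim Y$. Choose coordinates $(y_1,y_2,\theta)$ at $y$ in which the image of the germ of $E_Z$ is $\{y_1=y_2=0\}$. We may assume that $f=\tau^*y_1$ is an equation of $E_Z$, and that $\tau^*y_2=f\eta$ with $\eta(w)=0$. Since the Jacobian vanishes to order one, $(f,\eta,\theta)$ are coordinates at $w$. By Proposition \ref{basic}$(i)$,
\[
\psi(f,f\eta,\theta)=f\,\hat\sigma(f,\eta,\theta)
\]
for a local lift $\hat\sigma$ of $\sigma$ to $V\setminus\{0\}$. Hence $\partial_\theta\psi(y)=0$ and
\[
\partial_{y_1}\psi(y)+\eta\,\partial_{y_2}\psi(y)=\hat\sigma(0,\eta,0).
\]
As $\sigma$ embeds the fibres of $\tau$, the image of $d\psi_y$ is two-dimensional and defines a line in $\Sec(X)$. This line does not contain $p$. So $\ker d\bar\psi_y$ is spanned by the $\partial_\theta$. By (\ref{online}), $d\bar\psi_y$ maps $T_y\ell$ onto $\mathbb{C}a$. Comparing dimensions, we get
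\begin{equation}\label{image}
(d\bar\psi_y)^{-1}(\mathbb{C}a)=\ker d\bar\psi_y+T_y\ell=\operatorname{im}d\tau_w.
\end{equation}

We have $N_{\tilde\ell/W}\cong\OO(1)^{n}\oplus\OO^{n+1}$. Its image in $N_{\ell/Z}$ is the subsheaf of sections whose value at $y$ lies in $\operatorname{im}d\tau_w$. The sections of $N_{\tilde\ell/W}$ vanishing at $p$ form a space of dimension $n$, whereas $T_a\cL=H^0(N_{\ell/Z}(-z))$ has dimension $n+1$. So some $a'\in\hat T_a\cL$, viewed as a tangent vector to $Z$ at $y$, lies outside $\operatorname{im}d\tau_w$.

By (\ref{online}), $\xi(u)=u\wedge\bar\psi(c_0z+u)$ for all $u\in\hat\cL\setminus\{0\}$. Since $\bar\psi(y)=0$, we find $d\xi(a')=a\wedge d\bar\psi_y(a')$. This is nonzero by (\ref{image}).
\end{proof}

Dividing $\xi$ by the equation of $X'$ gives a morphism $\kappa:\cL\to\operatorname{Gr}(2,T)$ such that $a$ lies on the line $\kappa(a)$ for all $a$. Let $M=\kappa(\cL)$, and let $\cS$ and $\cQ$ be the tautological sub- and quotient bundles on $M$. By construction
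\begin{equation}\label{class}
\OO_\cL(X')\cong\OO_\cL(3)\otimes\kappa^*\det\cS.
\end{equation}

\begin{prop}\label{bundle}
$M$ is smooth of dimension $n$, and $\cL\cong\PP(\cS)$ over $M$.
\end{prop}

\begin{proof}
The join of the hypersurface $\Sec(X)$ with the nondegenerate variety $X$ is $\PP^r$. So the triples of points of $X$ spanning a plane $\Pi$ through $p$ form a family of dimension $3n+2-r=n$. The map $\phi|_\Pi$ is birational onto its image and has three noncollinear base points. It is therefore the standard quadratic map onto a plane of $Z$, and $\Pi\cap X$ consists of these three points.

It follows that the line $m=\pi(\Pi)$ lies in $\cL$, and that $\phi^{-1}(\ell_a)\subseteq\Pi$ for $a\in m$. By (\ref{online}), $\kappa$ contracts $m$ to the point $[m]$. These lines are pairwise disjoint and form an $n$-dimensional family, so they fill a dense subset of $\cL$. Hence $\dim M=n$. The graph of $\kappa$ is a closed subvariety of $\PP(\cS)$ of the same dimension, so it equals $\PP(\cS)$. As $\cL$ is smooth, so is $M$.
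\end{proof}

\subsection{\normalsize The base of the bundle}

The inclusion $M\subseteq\operatorname{Gr}(2,T)$ induces a map $\vartheta:T_M\otimes\cS\to\cQ$ between bundles of rank $2n$.

\begin{lem}\label{iso}
The map $\vartheta$ is an isomorphism.
\end{lem}

\begin{proof}
It suffices to prove this outside a subset of $M$ of dimension at most $n-2$. By (\ref{class}), $X'$ has degree three on the lines $m\in M$. Since $X'$ is irreducible, the lines contained in it form a subset of dimension at most $n-2$, which we discard.

For any other $m$, the intersection $m\cap X'$ corresponds to a curvilinear subscheme $\zeta\subseteq X$ of length three. It is not collinear. Otherwise its span would lie in $X$, which is cut out by quadrics, and would project onto $m$. So $\zeta$ spans the plane through $p$ over $m$.

If $\zeta$ has two points, write it as a point $x_1$ with a tangent vector $v$, together with a point $x_3$. These data form an irreducible family of dimension $3n-1$. We claim that $F(v,v,x_3)$ does not vanish identically on this family. If it did, $\Sec(X)$ would be singular along the tangent variety of $X$. This variety is nonlinear, and it has dimension $2n=r-2$ by \cite{FH79}, since $\delta=0$. A general plane section of $\Sec(X)$ would then be an irreducible cubic curve with two singular points, which is absurd.

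The curvilinear schemes of length three supported at one point form a family of dimension $3n-2$. By the claim, those with two points and $F(v,v,x_3)=0$ form a family of dimension at most $3n-2$. The members of these two families that span a plane through the general point $p$ form a set of dimension at most $(3n-2)+2-r=n-2$. We discard the corresponding lines as well.

Suppose that $\vartheta$ is not surjective at a remaining line $m$. Then a hyperplane of $\PP T$ is tangent to $\cL$ along $m$. Its equation is a nonzero form $\omega\in V^*$ whose restriction to $X$ lies in $\mathcal{I}_\zeta^2$. In particular, $\omega$ vanishes on $\hat T_xX$ for every $x\in\zeta$.

Case 1: $\zeta=\{x_1,x_2,x_3\}$. As $F(p,p,p)\neq0$, formula (\ref{sing}) gives $F(x_1,x_2,x_3)\neq0$. By Lemma \ref{terr}, $\hat T_{x_1}X$, $\hat T_{x_2}X$ and $x_3$ span $V$. So $\omega=0$, a contradiction.

Case 2: $\zeta$ has two points and $F(v,v,x_3)\neq0$. Take an arc $x(\epsilon)=x_1+\epsilon v+\epsilon^2v_2+\cdots$ in $\hat X$. The coefficient of $\epsilon^2$ in $F(x(\epsilon),x(\epsilon),x_3)=0$ gives
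\[
2F(x_1,v_2,x_3)=-F(v,v,x_3)\neq0.
\]
By Lemma \ref{terr}, $\omega$ is a nonzero multiple of $F(x_1,x_3,\cdot)$, so $\omega(v_2)\neq0$. But $\omega|_X\in\mathcal{I}_\zeta^2$ implies that $\omega(x(\epsilon))$ is divisible by $\epsilon^4$. This is again a contradiction.
\end{proof}

\begin{prop}\label{scroll}
$X\subseteq\PP^{2n+2}$ is a rational normal scroll of degree $n+3$, and $Z\cong\mathbb{G}(1,n+2)$.
\end{prop}

\begin{proof}
The bundle $\cS^*$ is ample, because $\OO_{\PP(\cS)}(1)=\OO_\cL(1)$. The bundle $\cQ$ is globally generated, so $\cQ\otimes\cS^*$ is ample. By Lemma \ref{iso}, $T_M$ is a quotient of $T_M\otimes\cS\otimes\cS^*\cong\cQ\otimes\cS^*$. Hence $T_M$ is ample and $M\cong\PP^n$.

Taking first Chern classes in Lemma \ref{iso} gives $2(n+1)+nc_1(\cS)=-c_1(\cS)$, so $c_1(\cS)=-2$. By ampleness, $\cS(1)$ is trivial on every line, hence trivial. Thus $\cL\cong\PP^1\times\PP^n$ with $\OO_\cL(1)=\OO(1,1)$. By (\ref{class}), $X'$ has bidegree $(3,1)$, so
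\[
\deg X=\deg X'=n+3=\operatorname{codim}X+1.
\]
A smooth nondegenerate variety of minimal degree in $\PP^{2n+2}$ of dimension $n$ is a rational normal scroll \cite{EH87}. Finally $H^0(\PP^r,\mathcal{I}_X(2))=H^0(W,H_Z)=H^0(Z,\OO_Z(1))$. So $Z$ is isomorphic to the image of the complete system of quadrics through $X$, which is $\mathbb{G}(1,n+2)$ by Proposition \ref{known}$(iii)$.
\end{proof}

\subsection{\normalsize Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm2b}]
Since $Z$ is neither $\PP^r$ nor a quadric, Theorem \ref{thmci} gives $N-r\geq2$. By Proposition \ref{tone}, $b=2$ and $\delta=0$, so Proposition \ref{scroll} applies. We have $n\geq2$ because $\mathbb{G}(1,3)$ is a quadric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm22}]
If $Z$ is $\PP^r$ or a quadric, apply Proposition \ref{known}$(i)$ or $(ii)$. Otherwise apply Theorem \ref{thm2b}. All three cases occur by Proposition \ref{known}.
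\end{proof}

The following consequence excludes the pairs $(n,\delta)=(10,4)$, $(13,5)$ and $(14,6)$, as was expected in \cite[Rmk.~3.19]{Li15}.

\begin{cor}
Let $\phi$ be special of type $(2,b)$ with $b\geq2$, $\delta>0$ and $Z\neq\PP^r$. Then $Z$ is a quadric hypersurface and $n=b(\delta+1)-1$.
\end{cor}

\begin{proof}
In case $(c)$ of Theorem \ref{thm22} we have $\delta=0$. So $Z$ is a quadric by Theorem \ref{thm2b}. Then $i=r$, and Proposition \ref{basic} gives $n=t+\delta=b(\delta+1)-1$.
\end{proof}

\end{document}
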